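\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hC}{\widehat C}

\title{Asymptotic Conditional Coverage of Localized Conformal Prediction:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Localized conformal prediction (LCP) has asymptotic conditional coverage when the feature density is bounded below and the conditional law of the score is atomless and Lipschitz in the feature. We determine what happens without these assumptions. For every distribution with features in $\real^p$, ties being broken at random, the limiting conditional coverage error of LCP is at most a constant times that of the best threshold chosen with knowledge of the distribution. The error therefore vanishes if and only if some threshold has exact conditional coverage. With a partition localizer, on any separable metric space, we find the exact limit, and the constant is $2$. No threshold rule has a smaller constant. We also give necessary and sufficient conditions on the bandwidth and the dimension, and show that no method that converges to an oracle band on regular distributions has asymptotic conditional coverage for all distributions.
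\end{abstract}

\section{Introduction}
Conformal prediction turns a score function into a prediction set with guaranteed marginal coverage. Let $(X_i,Y_i)$, $i=1,\ldots,n+1$, be i.i.d., and let $V_i=V(X_i,Y_i)$ for a score function fitted on separate data. From the first $n$ observations and $X_{n+1}$ one builds a set $\hC_n(X_{n+1})$ that contains $V_{n+1}$ with probability at least $\alpha\in(0,1)$. The responses whose scores lie in this set are then reported. One would also like to have
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\bP\{V_{n+1}\in\hC_n(X_{n+1})\mid X_{n+1}=x\}=\alpha .
\end{equation}

The localized conformal prediction (LCP) of \citet{guan} weights the scores with a localizer $H(x,z)=e^{-d(x,z)/h_n}$ and adjusts the quantile level so as to keep marginal coverage. Theorem 5.2 of that paper proves (\ref{eq:goal}) when $X$ has a density bounded below on $[0,1]^p$, the conditional distribution functions $F_x$ of the score are continuous,
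\begin{equation}\label{eq:guan}
\sup_v|F_x(v)-F_z(v)|\le L\,d(x,z),\qquad \bP\{d(x,X)\le\varepsilon\}\ge\varepsilon^\beta/L\quad(\varepsilon\le h_n),
\end{equation}
and the bandwidth satisfies $h_n\to0$ and $nh_n^\beta/\log n\to\infty$.

Later work has quantified and extended this theorem. \citet{min} obtain the rate $(nh^p)^{-1/2}\log^{1/2}n+h\log(1/h)$ for LCP under regularity conditions. \citet{hore} introduce a randomly localized variant. For that variant, \citet{conrad} give calibration-conditional bounds under H\"older continuity and a lower bound on the feature density. \citet{son} extend LCP to bounded losses. They deduce conditional exactness from continuity of the conditional risk and consistency of its local estimates, and verify the latter for a jointly continuous risk, a density bounded below and $nh_n^p/\log n\to\infty$. On the negative side, nontrivial conditional coverage cannot hold for all distributions at a fixed sample size \citep{vovk12,lei,barber}. The bad distribution there may change with $n$, so these results do not decide whether (\ref{eq:goal}) can hold for every fixed distribution.

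We answer that question and analyse LCP without regularity assumptions. The main difficulty comes from atoms. For example, let $X$ be uniform on $[0,1]$, let $Y\in\{0,1\}$, and take the regression score $V=|Y-X/4|$. Given $X$, the score takes two values. These values move with $X$, so there are no ties for randomization to break. The weighted empirical distribution function then fails to converge uniformly to $F_x$, and an argument based on such convergence does not apply.

Our results are the following.
\begin{itemize}
\item If the conditional laws are atomless, no other assumption on the distribution is needed (Theorem \ref{thm:univ}). For the exponential localizer on a separable Banach space, (\ref{eq:goal}) holds almost everywhere for all such distributions if and only if the dimension $p$ is finite, $h_n\to0$ and $nh_n^p\to\infty$ (Theorem \ref{thm:iff}).
\item For arbitrary conditional laws, the limiting error of LCP is within a constant factor of the error of the best threshold. For a partition localizer we compute the limit, and the factor is at most $2$ (Theorem \ref{thm:oracle}).
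\item No threshold rule improves on the factor $2$. Moreover, for every method that converges to an oracle band on regular distributions, there is a fixed distribution under which its conditional coverage has lower limit zero at almost every $x$ (Theorem \ref{thm:lower}).
\end{itemize}

Several tools come from nonparametric regression. The treatment of arbitrary feature distributions follows \citet{stone}, \citet{devroye81} and \citet{gkp}. The covering by cubes, and the model for an equivalence theorem, are from \citet{dk}. Conformal prediction within the cells of a partition appears in \citet{vovk12} and \citet{lei}, and \citet{vovk19} uses histograms to build universally consistent conformal predictive distributions. Our infinite-dimensional example adapts an idea of Preiss; see \citet{cg}. The random function behind our lower bound is in the spirit of \citet{devroye82}. Proofs are collected in Appendices \ref{app:main} and \ref{app:lem}.

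\section{LCP in terms of local ranks}
\subsection{Notations}
Features take values in a separable metric space $E$. Let $P$ be the law of $(X,V)$, let $\mu$ be the law of $X$, and let $P_x$ be the conditional law of $V$ given $X=x$, with distribution function $F_x$. We call $P$ \emph{conditionally continuous} if $F_x$ is continuous for $\mu$-almost every $x$. This says nothing about the dependence of $F_x$ on $x$. Write $Q(s;F)=\inf\{t:F(t)\ge s\}$, $N=n+1$ and $[n]=\{1,\ldots,n\}$.

A localizer is a nonrandom measurable function $H=H_n:E\times E\to[0,1]$ with $H(x,x)=1$. For $i,j\in[N]$ put
\[
H_{ij}=H(X_i,X_j),\qquad B_i=\sum_{j=1}^NH_{ij},\qquad p_{ij}=\frac{H_{ij}}{B_i},\qquad T_i=\sum_{j=1}^Np_{ij}\one\{V_j<V_i\}.
\]
We call $T_i$ the local rank of sample $i$. Let $T_*$ be the $\lceil\alpha N\rceil$-th smallest local rank.

A procedure returns sets $\hC_n(x)\subseteq\real$ that depend, jointly measurably, on $x$, the calibration sample and possibly an independent random variable. It is a \emph{threshold rule} if these sets are open or closed lower half-lines, with $\emptyset$ and $\real$ allowed. Its realized conditional coverage and its error are
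\[
c_n(x)=P_x(\hC_n(x)),\qquad R_n(P)=\int\bE|c_n(x)-\alpha|\,\mu(dx).
\]
The probability in (\ref{eq:goal}) equals $\bE c_n(x)$, so $\bE|c_n(x)-\alpha|\to0$ is stronger than (\ref{eq:goal}).

\subsection{Three versions of the procedure}
Let $\hat{\mathcal F}_i$ put mass $p_{ij}$ at $V_j$ for $j\in[N]$. Let $\Gamma$ be the set of sums $\sum_{j\in I}p_{ij}$ with $i\in[N]$ and $I\subseteq[N]$. For a trial value $(X_N,V_N)=(x,v)$, \citet{guan} takes the least $\tilde\alpha\in\Gamma$ such that $V_i\le Q(\tilde\alpha;\hat{\mathcal F}_i)$ for at least $\alpha N$ indices, and accepts $v$ if $N$ is one of them.

Now $V_i\le Q(s;\hat{\mathcal F}_i)$ is equivalent to $T_i<s$. Hence $\tilde\alpha$ is the least element of $\Gamma$ above $T_*$. The partial sums of $p_{11},\ldots,p_{1N}$ run from $0$ to $1$ in steps of at most $1/B_1$, so
\begin{equation}\label{eq:tilde}
T_*<\tilde\alpha\le T_*+1/B_1 .
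\end{equation}
Since $T_N\in\Gamma$, the three procedures in that paper accept $v$ under the following conditions, where $\xi$ is an independent uniform variable on $[0,1]$:
\begin{align*}
\text{LCP:}\quad&T_N\le T_*,\ \text{ equivalently }\ \#\{i:T_i<T_N\}<\alpha N;\\
\text{randomized LCP:}\quad&\#\{i:T_i<T_N\}+\xi\,\#\{i:T_i=T_N\}<\alpha N;\\
\text{unadjusted LCP:}\quad&T_N<\alpha .
\end{align*}
This reading of LCP as conformal prediction with scores $T_i$ is due to \citet{hore}. The first version has marginal coverage at least $\alpha$, and the second exactly $\alpha$ \citep[Theorems 2.1 and 2.6]{guan}. As $v$ grows, $T_N$ does not decrease and $T_1,\ldots,T_n$ do not increase. All three versions are therefore threshold rules.

\subsection{Choice of localizer}
We use two families. Neither is tuned to $P$.
\begin{itemize}
\item[(R)] \emph{Radial localizers.} Here $E=\real^p$ with any norm, and $H_n(x,z)=K(\|x-z\|/h_n)$ with $h_n\to0$ and $nh_n^p\to\infty$. The function $K\ge0$ is nonincreasing, $K(0)=1$, $K(1)>0$ and $\int_0^\infty K(t)t^{p-1}dt<\infty$. The exponential, Gaussian and box localizers are examples.
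\item[(P)] \emph{Partition localizers.} Here $E$ is any separable metric space. Take nested finite Borel partitions $\Pi_1,\Pi_2,\ldots$ that generate the Borel $\sigma$-field, and $l_n\to\infty$ with $l_n^2|\Pi_{l_n}|/n\to0$. Let $H_n(x,z)$ be the indicator that $x$ and $z$ share a cell of $\Pi_{l_n}$.
\end{itemize}

\section{Local behavior of LCP for continuous scores}
Define the local sample size and, when it is positive, the localized feature law by
\[
m_n(x)=n\int H_n(x,z)\mu(dz),\qquad \mu_{n,x}(dz)=\frac{nH_n(x,z)}{m_n(x)}\,\mu(dz).
\]
The local bias and the local error are
\[
b_n(x)=\sup_v\Big|\int F_z(v)\mu_{n,x}(dz)-F_x(v)\Big|,\qquad r_n(x)=\min\{1,\ b_n(x)+m_n(x)^{-1/2}\}.
\]
We set $r_n(x)=1$ if $m_n(x)=0$, and $\bar r_n=\int r_n\,d\mu$.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ with the following property. Let $P$ be conditionally continuous and let $H_n$ be any localizer. For each of the three versions, every $n$ and every $x$ with $F_x$ continuous,
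\[
\bE|c_n(x)-\alpha|\le C\{r_n(x)+\bar r_n\}.
\]
Moreover, $|\tilde\alpha-\alpha|$ is bounded, simultaneously for all trial values $(x,v)$, by a function of the calibration sample whose mean is at most $C\bar r_n$.
\end{theorem}

Although $\tilde\alpha$ depends on the ranks at all calibration points, their local errors enter only through the mean $\bar r_n$. Sparse or irregular regions do little harm if they have small probability. A first consequence is Theorem 5.2 of \citet{guan} with a rate, and without the logarithm in the bandwidth condition.

\begin{corollary}\label{cor:guan}
Let $H_n=e^{-d/h_n}$ with $h_n\le1$. Suppose that every $F_x$ is continuous and (\ref{eq:guan}) holds. Then
\[
\sup_x\bE|c_n(x)-\alpha|\le C_{L,\beta}\{h_n\log(e/h_n)+(nh_n^\beta)^{-1/2}\}.
\]
\end{corollary}

For convergence almost everywhere, both conditions in (\ref{eq:guan}) can be dropped.

\begin{theorem}\label{thm:univ}
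Take a localizer of type (R) or (P) and any conditionally continuous $P$. Then all three versions satisfy $\bE|c_n(x)-\alpha|\to0$ for $\mu$-almost every $x$. Also $\tilde\alpha\to\alpha$ in probability, uniformly over trial values.
\end{theorem}

For the exponential localizer, none of the requirements on the space and the bandwidth can be relaxed.

\begin{theorem}\label{thm:iff}
Let $E\ne\{0\}$ be a separable Banach space and $H_n(x,z)=e^{-\|x-z\|/h_n}$. The following are equivalent.
\begin{itemize}
\item[(a)] For every conditionally continuous $P$, LCP satisfies (\ref{eq:goal}) at $\mu$-almost every $x$.
\item[(b)] $E$ has finite dimension $p$, $h_n\to0$ and $nh_n^p\to\infty$.
\end{itemize}
If $E$ is infinite-dimensional, there are a conditionally continuous $P$ and a set $\mathcal N$ with $\mu(\mathcal N)=1-\alpha$ such that $\bE c_n(x)\to0$ for all $x\in\mathcal N$ and every sequence $h_n\to0$.
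\end{theorem}

In the last example the failure is caused by bias, and it persists however slowly the bandwidth shrinks. By Theorem \ref{thm:univ}, a partition localizer avoids it.

\section{Local behavior of LCP for arbitrary scores}
We now allow atoms in $P_x$. Say that $P$ has \emph{no ties} if the marginal distribution function $F$ of $V$ is continuous. Breaking ties at random always brings us to this case. It amounts to replacing $V$ by $F(V-)+\zeta\{F(V)-F(V-)\}$ with an independent uniform $\zeta$. The procedures use only the order of the scores, so $F$ need not be known.

Let $t(x)=Q(\alpha;F_x)$, $a_-(x)=F_x(t(x)-)$ and $a_+(x)=F_x(t(x))$, so that $a_-\le\alpha\le a_+$. With $0/0=0$, define
\[
\delta(P)=\int\min\{\alpha-a_-,\,a_+-\alpha\}\,d\mu,\qquad
\delta^*(P)=\int\frac{2(\alpha-a_-)(a_+-\alpha)}{a_+-a_-}\,d\mu .
\]
The second integrand is the harmonic mean of $\alpha-a_-$ and $a_+-\alpha$, so $\delta\le\delta^*\le2\delta$. No lower half-line has $P_x$-probability strictly between $a_-(x)$ and $a_+(x)$. Every threshold rule therefore satisfies
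\[
R_n(P)\ge\delta(P)\quad\text{for all }n,
\]
and an oracle who knows $P$ attains equality. Tie-breaking cannot increase $\delta$, because the old score is almost surely a nondecreasing function of the new one.

\begin{theorem}\label{thm:oracle}
Let $P$ be any distribution with no ties, and consider any of the three versions of LCP.
\begin{itemize}
\item[(i)] For a localizer of type (R), there is a constant $\kappa$, depending only on $K$ and the normed space, such that
\[
\limsup_{n\to\infty}R_n(P)\le2(1+\kappa)\,\delta(P).
\]
In particular, $R_n(P)\to0$ if and only if, for $\mu$-almost every $x$, some lower half-line has $P_x$-probability $\alpha$.
\item[(ii)] For a localizer of type (P),
\[
\lim_{n\to\infty}R_n(P)=\delta^*(P)\le2\delta(P).
\]
In addition,
\begin{equation}\label{eq:group}
\bP\{V_N\in\hC_n(X_N)\mid X_N\in A\}\to\alpha\quad\text{for every Borel set $A$ with }\mu(A)>0 .
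\end{equation}
\end{itemize}
Conversely, any threshold rule that satisfies (\ref{eq:group}) under $P$ has $\liminf_nR_n(P)\ge\delta^*(P)$.
\end{theorem}

The idea is as follows. Consider a sample whose score lies on the atom at $t(x)$. Its local rank is roughly between $a_-$ and $a_+$. Its position in that range depends on how the atom moves with $x$, over which we have no control. But if $a_+$ is close to $\alpha$, the sample can have local rank above $\alpha$ only when it outranks almost all of its neighbors on the atom. A deterministic counting inequality, Lemma \ref{lem:count}, shows that few samples can do so at once, whatever the configuration.

\section{Limits for all prediction methods}
We next ask whether another procedure could do better. Let $\mathcal L$ be the class of distributions for which $X$ is uniform on $[0,1]$, every $F_x$ is continuous, and $\sup_v|F_x(v)-F_z(v)|\le L|x-z|$ for some finite $L$. These distributions satisfy the assumptions of \citet{guan}.

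Call a procedure \emph{consistent} if for every $P\in\mathcal L$ there is a nonrandom measurable band $C_P$ such that $P_x(C_P(x))=\alpha$ for almost every $x$ and
\begin{equation}\label{eq:cons}
\bP\{V_N\in\hC_n(X_N)\,\triangle\,C_P(X_N)\}\to0 .
\end{equation}
No rate or uniformity is required. One may take $V=Y$, so the definition applies to any method of predicting a real response, with any choice of oracle band. Since lower half-lines are nested, a threshold rule is consistent exactly when $R_n(P)\to0$ on $\mathcal L$, and we can then take $C_P(x)=(-\infty,t(x)]$.

\begin{theorem}\label{thm:lower}
Fix a consistent procedure, and let $X$ be uniform on $[0,1]$.
\begin{itemize}
\item[(i)] There is a continuous $g:[0,1]\to[0,1]$ such that $V=g(X)$ has no ties and
\[
\liminf_{n\to\infty}\bP\{V_N\in\hC_n(X_N)\mid X_N=x\}=0\quad\text{for almost every }x.
\]
\item[(ii)] Suppose the procedure is a threshold rule, and let $0\le a_0<\alpha<a_1\le1$. There is a $P$ with no ties, $a_-\equiv a_0$ and $a_+\equiv a_1$ such that $\limsup_nR_n(P)\ge\delta^*(P)$.
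\end{itemize}
Consequently, if $C<2$, no threshold rule satisfies $\limsup_nR_n(P)\le C\delta(P)$ for all $P$ with no ties.
\end{theorem}

The proof uses a function $g$ whose fine oscillations look like noise along a sequence of sample sizes. A consistent procedure has to exclude a fraction $1-\alpha$ of this apparent noise. It thereby misses the score entirely on a set of features of measure about $1-\alpha$.

\section{Discussion}
On $\real^p$, with ties broken at random, the realized conditional coverage of LCP converges to $\alpha$ whenever that is possible for a threshold rule. When it is not possible, a partition localizer loses at most a factor of two against the oracle, and no threshold rule can guarantee less. The calibration step is unchanged, so finite-sample marginal coverage is retained.

The constant $2(1+\kappa)$ for radial localizers depends on the dimension, and we do not claim that it is optimal. With atoms, Theorem \ref{thm:oracle} controls the error on average over $x$, not at individual points. Our results also do not cover bandwidths tuned on the calibration sample.

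\appendix
\section{Supplemental lemmas}
The lemmas below are proved in Appendix \ref{app:lem}. We often drop the subscript $n$, and $C$ denotes an absolute constant that may change from line to line. For $J\subseteq[n]$ with $|J|\ge n-2$, put
\[
\Delta_J(x)=\min\left\{1,\ \frac{3+\sup_v\big|\sum_{j\in J}H(x,X_j)(\one\{V_j<v\}-F_x(v))\big|}{1+\sum_{j\in J}H(x,X_j)}\right\}.
\]

\begin{lemma}\label{lem:cdf}
For $i\in[N]\setminus J$ and any trial value, both $|T_i-F_{X_i}(V_i)|$ and $1/B_i$ are at most $\Delta_J(X_i)$. If $P$ is conditionally continuous, then $\bE\Delta_J(x)^2\le Cr_n(x)^2$.
\end{lemma}

\begin{lemma}\label{lem:local}
(i) For any localizer, any measurable $f\ge0$ and any $x$ with $m_n(x)>0$,
\[
\bE[B_N^{-1}\mid X_N=x]\le\frac1{m_n(x)},\qquad \bE\Big[\sum_{j\le n}p_{Nj}f(X_j)\,\Big|\,X_N=x\Big]\le\int f\,d\mu_{n,x}.
\]
(ii) Take a localizer of type (R) or (P), any $\mu$ and any bounded measurable $f$. For $\mu$-almost every $x$, we have $m_n(x)\to\infty$ and $\int|f-f(x)|\,d\mu_{n,x}\to0$. Consequently,
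\begin{equation}\label{eq:stone}
\bE B_N^{-1}\to0,\qquad \bE\sum_jp_{Nj}|f(X_j)-f(X_N)|\to0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:count}
For a localizer of type (R) or (P) there is a constant $\kappa$ such that the following holds for all $n$ and all feature values. Let $S\subseteq[N]$ carry a total order $\preceq$, and let $f_1,\ldots,f_N\ge0$. If
\[
\sum_{j\in S,\ j\succeq i}p_{ij}\le\sum_{j=1}^Np_{ij}f_j\quad\text{for all }i\in S,
\]
then $|S|\le\kappa\sum_jf_j$. For (P), $\kappa=1$. For (R), $\kappa$ depends only on $K$ and the normed space.
\end{lemma}

\begin{lemma}\label{lem:compare}
Take a localizer of type (R) or (P), and let $P$ have no ties. Choose $S_x$ to be $(-\infty,t(x))$ or $(-\infty,t(x)]$, measurably in $x$. Put $a(x)=P_x(S_x)$, $G_i=\one\{V_i\in S_{X_i}\}$ and $M_i=\one\{T_i<\alpha\}$. Then
\[
\limsup_n\bP(G_N>M_N)\le\kappa\int(a-\alpha)_+d\mu,\qquad \limsup_n\bP(G_N<M_N)\le\kappa\int(\alpha-a)_+d\mu .
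\]
\end{lemma}

\begin{lemma}\label{lem:ties}
For a localizer of type (R) and any $P$ with no ties, $\bP(T_N=T_*)\to0$.
\end{lemma}

\section{Proofs of the theorems}\label{app:main}
\subsection{Proof of Theorem \ref{thm:finite}}
Since $m_n\le n$, we have $\bar r_n\ge n^{-1/2}$, and we may assume $n\ge2$. The variables $U_i=F_{X_i}(V_i)$, $i\le n$, are i.i.d.\ uniform and independent of the features. Put
\[
D_i=\min_{j\in[n]\setminus\{i\}}\Delta_{[n]\setminus\{i,j\}}(X_i),\qquad I_i(t)=\one\{|U_i-t|\le D_i\}.
\]
By Lemma \ref{lem:cdf}, $|T_i-U_i|\le D_i$ for every trial value. Hence, for $t\in[0,1]$,
\begin{equation}\label{eq:Z}
\Big|\frac{\#\{i\le N:T_i\le t\}}N-t\Big|\le Z(t):=\frac1n\sum_{i\le n}I_i(t)+\Big|\frac1n\sum_{i\le n}\one\{U_i\le t\}-t\Big|+\frac1N .
\end{equation}
For $i\ne j$, let $J=[n]\setminus\{i,j\}$. The pair $(U_i,U_j)$ is independent of $X_i$, $X_j$ and the samples in $J$. Thus
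\[
\bE I_i(t)I_j(t)\le4\,\bE\Delta_J(X_i)\Delta_J(X_j)\le C\,\bE r_n(X_i)r_n(X_j)=C\bar r_n^2 .
\]
The second step uses the Cauchy--Schwarz inequality given $(X_i,X_j)$, and Lemma \ref{lem:cdf}. It follows that $\bE Z(t)^2\le C(\bar r_n^2+1/n)\le C\bar r_n^2$.

Set $Z(t)=0$ outside $[0,1]$. Let $\Lambda$ be the infimum of the rational $s>0$ for which $Z(\alpha-s)<s$ and $Z(\alpha+s)<s$. By (\ref{eq:Z}), $|T_*-\alpha|\le\Lambda$ for every trial value. Markov's inequality gives $\bP(\Lambda>s)\le C\bar r_n^2/s^2$, and integrating gives $\bE\Lambda\le C\bar r_n$. By (\ref{eq:tilde}), $|\tilde\alpha-\alpha|\le\Lambda+D_1$, which proves the second assertion.

At the trial value $(x,v)$ we have $|T_N-F_x(v)|\le\Delta_{[n]}(x)$. Each version therefore accepts $v$ if $F_x(v)<\alpha-\Lambda-\Delta_{[n]}(x)$, and rejects it if $F_x(v)>\alpha+\Lambda+\Delta_{[n]}(x)$. Since $F_x$ is continuous, $|c_n(x)-\alpha|\le\Lambda+\Delta_{[n]}(x)$. Take expectations. \qed

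\subsection{Proofs of Corollary \ref{cor:guan} and Theorem \ref{thm:univ}}
Under (\ref{eq:guan}), $m_n(x)/n\ge h^\beta/(eL)$. By Jensen's inequality,
\[
b_n(x)\le L\int d(x,z)\mu_{n,x}(dz)\le Lh\log\int e^{d(x,z)/h}\mu_{n,x}(dz)\le Lh\log\frac n{m_n(x)} .
\]
The corollary now follows from Theorem \ref{thm:finite}.

For Theorem \ref{thm:univ}, apply Lemma \ref{lem:local}(ii) to $z\mapsto F_z(v)$ for every rational $v$. Distribution functions that converge on a dense set to a continuous distribution function converge uniformly. So $r_n(x)\to0$ for almost every $x$, and $\bar r_n\to0$ by dominated convergence. Apply Theorem \ref{thm:finite}. \qed

\subsection{Proof of Theorem \ref{thm:iff}}
Theorem \ref{thm:univ} shows that (b) implies (a). For the converse we give three counterexamples. Write $U_i=F_{X_i}(V_i)$.

We use the following observation. Suppose $T_N-\tau_N\to0$ in probability, where $\tau_i=\tau(X_i,V_i)$ for a fixed function $\tau$. By exchangeability, the fraction of indices with $|T_i-\tau_i|>\eta$ tends to $0$ in probability for each $\eta>0$. Hence $T_*\to t$ in probability, provided that $\bP(\tau_1\le t-\eta)<\alpha<\bP(\tau_1\le t+\eta)$ for all $\eta>0$.

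\medskip\noindent\emph{Case 1: $h_n\not\to0$.} Pass to a subsequence along which $e^{-1/h_n}\to w\in(0,1]$. Let $X$ be uniform on two points $x_1,x_2$ at distance $1$. Let $V$ be uniform on $[0,1]$ at $x_1$ and on $[1,2]$ at $x_2$. By the Glivenko--Cantelli theorem, the observation applies with $\tau=U/(1+w)$ at $x_1$ and $\tau=(w+U)/(1+w)$ at $x_2$. This variable has a positive density on $(0,1)$, so $(1+w)T_*$ converges to a constant $s$. The two conditional coverages tend to $\min(1,s)$ and $(s-w)_+$. They cannot both equal $\alpha$.

\medskip\noindent\emph{Case 2: $\dim E=p<\infty$, $h_n\to0$, and $nh_n^p$ is bounded along a subsequence.} Work along that subsequence, and fix $0<\eta<\min(\alpha/2,1-\alpha)$. Let $\mu$ put mass $1-\alpha/2$ at $0$ and spread mass $\alpha/2$ uniformly over a cube $A$ at distance at least $1$ from $0$. Let $V$ be uniform and independent of $X$. For $x\in A$,
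\[
\bE[T_N\mid X_N=x]\le m_n(x)\le ne^{-1/h_n}+\frac{nh_n^p}{\operatorname{vol}(A)}\int e^{-\|z\|}dz .
\]
If $A$ is chosen large enough, this is eventually at most $\eta^2$, and then $T_N<\eta$ with probability at least $1-\eta$.

Among the samples at $0$, the one with the $j$-th smallest score has local rank at least $(j-1)/N$. Thus
\[
\#\{i:T_i<\eta\}\le\#\{i:X_i\in A\}+\eta N+1<\alpha N
\]
with probability tending to one, and on this event $T_*\ge\eta$. So $\liminf\bE c_n(x)\ge1-\eta>\alpha$ for all $x\in A$.

\medskip\noindent\emph{Case 3: $\dim E=\infty$ and $h_n\to0$.} By \citet{eo}, there are $\varepsilon>0$ and vectors $u_1,u_2,\ldots$ in the unit ball with $\|u_i-u_j\|\ge1+\varepsilon$ for $i\ne j$. Choose $s\in(0,1)$ so small that
\[
A_0:=\frac1{1-s}<A_1:=1+\varepsilon-\frac{2s}{1-s},
\]
and put $\gamma=A_1-A_0$. Choose integers $k_l\ge2$ such that the products $W_l=k_1\cdots k_{l-1}$, with $W_1=1$, satisfy
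\[
W_l\ge2^{l+1}\exp(2lA_0s^{1-l}/\gamma)\qquad(l\ge2).
\]
Let the $\omega_l$ be independent and uniform on $[k_l]$. Define $x(\omega)=\sum_{j\ge1}s^ju_{\omega_j}$ and $x_l(\omega)=\sum_{j<l}s^ju_{\omega_j}$. Then $\|x(\omega)-x_l(\omega)\|\le A_0s^l$. If $\omega$ and $\omega'$ first differ at $l$, then $\|x(\omega)-x(\omega')\|\ge A_1s^l$.

Let $\nu_1$ be the law of $x(\omega)$, which is atomless. Let $\nu_0=\sum_{l\ge1}2^{-l}\operatorname{Law}(x_l(\omega))$, and let $\mathcal N$ be its countable set of atoms. Take $\mu=\alpha\nu_1+(1-\alpha)\nu_0$. Let $V$ be uniform on $[1,2]$ when $X\in\mathcal N$ and on $[0,1]$ otherwise.

For $x=x(\omega)$ and any $h>0$,
\[
\int H(x,z)\nu_1(dz)\le\sum_{l\ge1}\frac{e^{-A_1s^l/h}}{W_l},\qquad \int H(x,z)\nu_0(dz)\ge\sup_{l\ge1}\frac{2^{-l}e^{-A_0s^l/h}}{W_l}.
\]
Divide the $l$-th term of the sum by the supremum. The quotient is at most $2^le^{-\gamma s^l/h}$, which tends to $0$ with $h$. It is also at most $2e^{A_0s/h}/W_l$. For $l\ge2$, the first bound is at most $2^{-l}$ when $\gamma s^l/h\ge2l$, and the second is at most $2^{-l}$ otherwise. By dominated convergence, the ratio of the two integrals tends to $0$ as $h\to0$. Hence $\mu_{n,x}(E\setminus\mathcal N)\to0$.

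When $X_N\notin\mathcal N$, we have $T_N\le\sum_{j\le n}p_{Nj}\one\{X_j\notin\mathcal N\}$. This tends to $0$ in probability by Lemma \ref{lem:local}(i). For $x\in\mathcal N$, we have $m_n(x)\ge n\mu\{x\}\to\infty$ and $\mu_{n,x}\{x\}\to1$. So $T_N-U_N\to0$ in probability there, by Lemma \ref{lem:cdf}. The observation, with $\tau=U\one\{X\in\mathcal N\}$, gives $T_*\to0$ in probability.

For $x\in\mathcal N$, the event $X_N=x$ has a fixed positive probability. Conditionally on it, $T_*\to0$ and $T_N$ is asymptotically uniform, so $\bE c_n(x)\to0$. The distribution was chosen independently of $(h_n)$, which proves the last assertion too. \qed

\subsection{Proof of Theorem \ref{thm:oracle}}
For any two procedures, $\int\bE|c_n-c_n'|\,d\mu$ is at most the probability that exactly one of them covers $V_N$. We use this repeatedly, with the notation of Lemma \ref{lem:compare}.

\medskip\noindent\emph{Part (i).} Choose $S_x$ so that $\int|a-\alpha|\,d\mu=\delta(P)$. Lemma \ref{lem:compare} gives $\limsup\bP(M_N\ne G_N)\le\kappa\delta(P)$. So unadjusted LCP has $\limsup R_n\le(1+\kappa)\delta(P)$.

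Let $\ell_i$ be the probability, over $\xi$ alone, that $\#\{j:T_j<T_i\}+\xi\#\{j:T_j=T_i\}<\alpha N$. Then $\sum_i\ell_i=\alpha N$, with $\ell_i=1$ if $T_i<T_*$ and $\ell_i=0$ if $T_i>T_*$. If $T_*<\alpha$, then $M_i\ge\ell_i$ for all $i$. Otherwise $M_i\le\ell_i$ for all $i$. By exchangeability, the randomized and unadjusted versions therefore disagree with probability
\[
\bE|\ell_N-M_N|=\bE\Big|\alpha-\frac1N\sum_iM_i\Big|\le\bP(M_N\ne G_N)+\delta(P)+N^{-1/2}.
\]
The inequality holds because the $G_i$ are i.i.d.\ indicators whose mean is within $\delta(P)$ of $\alpha$. This proves the bound for randomized LCP. Finally, LCP and randomized LCP can disagree only if $T_N=T_*$, and Lemma \ref{lem:ties} applies.

\medskip\noindent\emph{The converse.} Let $\varphi$ be the integrand of $\delta^*(P)$, and let $\psi=(a_++a_--2\alpha)/(a_+-a_-)\in[-1,1]$, again with $0/0=0$. The affine function $c\mapsto\varphi+\psi(c-\alpha)$ agrees with $|c-\alpha|$ at $a_-$ and $a_+$. Hence, for $c\notin(a_-,a_+)$,
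\begin{equation}\label{eq:affine}
0\le|c-\alpha|-\varphi-\psi(c-\alpha)\le2(a_--c)_++2(c-a_+)_+ .
\end{equation}
Since $\psi$ is a uniform limit of simple functions, (\ref{eq:group}) implies $\int\psi\,(\bE c_n-\alpha)\,d\mu\to0$. Integrating the left inequality at $c=c_n(x)$ gives $\liminf R_n\ge\delta^*(P)$.

\medskip\noindent\emph{Part (ii).} In a cell containing $s$ of the $N$ samples, the local ranks are $0,1/s,\ldots,(s-1)/s$. Exactly $\lceil\alpha s\rceil$ of these samples have $M_i=1$. Thus $\alpha N\le\sum_iM_i\le\alpha N+|\Pi_{l_n}|$, and in particular $T_*<\alpha$. The LCP set therefore lies between the randomized and unadjusted sets, whose marginal coverages differ by at most $|\Pi_{l_n}|/N\to0$. It suffices to treat the unadjusted version.

Let $|f|\le1$, and let $f_n$ be its $\mu$-average over the cells of $\Pi_{l_n}$. Exchangeability, the count within cells and martingale convergence give
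\[
|\bE(M_N-\alpha)f(X_N)|\le\int|f-f_n|\,d\mu+\frac{|\Pi_{l_n}|}N\to0 .
\]
This proves (\ref{eq:group}). Lemma \ref{lem:compare} with all $S_x$ open gives $\int\bE(a_--c_n)_+d\mu\to0$. With all $S_x$ closed it gives $\int\bE(c_n-a_+)_+d\mu\to0$. Integrating (\ref{eq:affine}) now yields $R_n\to\delta^*(P)$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
For part (i), set $a_0=0$ and $a_1=1$. Given a function $f$ and $s\ge0$, let $P[f,s]$ be the following law. The feature $X$ is uniform on $[0,1]$. With probability $a_0$, $V$ is uniform on $[-2,-1]$. With probability $1-a_1$, it is uniform on $[2,3]$. Otherwise $V=f(X)+sU$, with $U$ uniform on $[0,1]$. All these choices are independent. If $f$ is Lipschitz and $s>0$, then $P[f,s]\in\mathcal L$.

\medskip\noindent\emph{Construction.} Start with $n_0=1$ and $g_0=0$. At stage $k\ge1$, cut $[0,1]$ into $J_k=2^k(n_{k-1}+1)^2$ equal intervals. Let $\chi_k:[0,1]\to[0,1]$ be Lipschitz, zero at their endpoints, and equal to $1$ outside a set of measure at most $1/J_k$. Give each interval an independent fair bit, and let $\omega_k(x)$ be the bit of the interval containing $x$. Put
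\[
g_k=g_{k-1}+2^{-k}\omega_k\chi_k,\qquad P^{(k)}=P[g_k,2^{-k}].
\]
The random law $P^{(k)}$ has finitely many possible values, all in $\mathcal L$. We can therefore choose a nonrandom $n_k>n_{k-1}$ at which the probability in (\ref{eq:cons}) is at most $2^{-k}$ for each of them.

The uniform limit $g=\lim g_k$ is continuous, with values in $[0,1]$. Let $\omega$ denote all the bits, and let $\mathcal G_k$ be the $\sigma$-field generated by the first $k$ stages. Given $\omega$, draw the data from $P^\omega=P[g,0]$. This law has $t=g$, $a_-\equiv a_0$ and $a_+\equiv a_1$.

\medskip\noindent\emph{Behavior at sample size $n_k$.} Let $N=n_k+1$. Consider the event that, for every $l>k$, the $N$ features lie in distinct intervals of stage $l$ and $\chi_l=1$ at each of them. Its complement has probability at most $\sum_{l>k}N^2/J_l\le2^{-k}$. On this event, given $\mathcal G_k$ and the features, the numbers $2^k(g-g_k)(X_i)$ have independent fair binary digits. They are therefore i.i.d.\ uniform.

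Thus, given $\mathcal G_k$, the law of the $N$ observations is within $2^{-k}$ in total variation of $(P^{(k)})^{\otimes N}$. In particular $\bP(V_1=V_2)\le2^{-k}$ for every $k$, so $P^\omega$ has no ties for almost every $\omega$. Put $\pi_k(\omega,x)=P^\omega_x(C_{P^{(k)}}(x))$. The choice of $n_k$ gives
\begin{equation}\label{eq:track}
\bE_\omega\int_0^1\bE\big[\,|c_{n_k}(x)-\pi_k(\omega,x)|\ \big|\ \omega\big]\,dx\le2^{1-k}.
\end{equation}
These bounds are summable, so the integrand tends to $0$ for almost every $(\omega,x)$.

By the Borel--Cantelli lemma, almost every $x$ has $\chi_l(x)=1$ for all large $l$. Also, at almost every $x$, each of the countably many possible bands $C_{P^{(k)}}$ has conditional coverage $\alpha$ under its own law. Fix an $x$ with both properties. For all large $k$, the law of $g(x)$ given $\mathcal G_k$ is uniform on $[g_k(x),g_k(x)+2^{-k}]$.

\medskip\noindent\emph{Part (i).} Here $\pi_k=\one\{g(x)\in C_{P^{(k)}}(x)\}$, so $\bP(\pi_k=0\mid\mathcal G_k)=1-\alpha$ for large $k$. For each $j$, the event $\bigcup_{l\ge j}\{\pi_l=0\}$ thus has conditional probability at least $1-\alpha$ given $\mathcal G_k$, for all large $k$. By L\'evy's zero--one law it has probability one. So $\pi_k=0$ infinitely often, almost surely. Together with (\ref{eq:track}) and Fubini's theorem, this proves (i) for almost every $\omega$.

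\medskip\noindent\emph{Part (ii).} In the construction take $C_{P^{(k)}}(x)=(-\infty,g_k(x)+2^{-k}\theta]$, where $\theta=(\alpha-a_0)/(a_1-a_0)$. For large $k$, $\pi_k$ equals $a_1$ with probability $\theta$ and $a_0$ otherwise. By (\ref{eq:track}) and dominated convergence,
\[
\bE_\omega R_{n_k}(P^\omega)\to\theta(a_1-\alpha)+(1-\theta)(\alpha-a_0)=\frac{2(\alpha-a_0)(a_1-\alpha)}{a_1-a_0}.
\]
The right side equals $\delta^*(P^\omega)$ for every $\omega$. By the reverse Fatou lemma, $\limsup_kR_{n_k}(P^\omega)\ge\delta^*(P^\omega)$ with positive probability. This proves (ii).

Finally, a threshold rule with $\limsup R_n\le C\delta$ for all $P$ with no ties is consistent, since $\delta=0$ on $\mathcal L$. Take $a_1=1$ and let $a_0\uparrow\alpha$ in (ii). Then $\delta^*/\delta\to2$, so $C\ge2$. \qed

\section{Proofs of the supplemental lemmas}\label{app:lem}
\subsection{Proof of Lemma \ref{lem:cdf}}
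We have $B_i\{T_i-F_{X_i}(V_i)\}=\sum_jH_{ij}(\one\{V_j<V_i\}-F_{X_i}(V_i))$. At most three indices lie outside $J$, and each contributes at most $1$ in absolute value. Also $B_i\ge1+\sum_{j\in J}H_{ij}$. This gives the first assertion.

For the second, write $m=m_n(x)$ and $H_j=H(x,X_j)$. We may assume $m\ge16$, since otherwise $r_n(x)\ge1/4$. Symmetrize with independent signs $\epsilon_j$. Given the data, the sums $\sum_J\epsilon_jH_j\one\{V_j<v\}$ are partial sums taken in the order of the scores. Doob's inequality therefore gives
\[
\bE\sup_v\Big|\sum_{j\in J}\big(H_j\one\{V_j<v\}-\bE H_j\one\{V_j<v\}\big)\Big|^2\le16\sum_{j\in J}\bE H_j^2\le16m .
\]
The sum $\sum_JH_j$ has variance at most $m$ and mean between $m-2$ and $m$. So the numerator in $\Delta_J(x)$ has $L^2$ norm at most $3+5\sqrt m+mb_n(x)$. By Chebyshev's inequality, the denominator is below $m/2$ with probability at most $8/m$. Hence
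\[
\bE\Delta_J(x)^2\le\frac8m+\frac{4\{3+5\sqrt m+mb_n(x)\}^2}{m^2}\le C\{b_n(x)+m^{-1/2}\}^2 .
\]
Since $\Delta_J\le1$, the claim follows. \qed

\subsection{Proof of Lemma \ref{lem:local}}
(i) Put $q=m_n(x)/n$ and $B'=1+\sum_{j=2}^nH(x,X_j)$. A variable in $[0,1]$ is dominated in convex order by the Bernoulli variable with the same mean. Hence
\[
\bE(1/B')\le\bE\{1+\operatorname{Bin}(n-1,q)\}^{-1}\le1/(nq).
\]
Both claims follow, because $B_N\ge B'$, the variable $B'$ is independent of $X_1$, and the calibration samples are exchangeable.

(ii) For (P), the cells of $\Pi_l$ with mass below $1/(l^2|\Pi_l|)$ have total mass at most $l^{-2}$. By the Borel--Cantelli lemma, almost every $x$ eventually has $m_n(x)\ge n/(l_n^2|\Pi_{l_n}|)\to\infty$. Martingale convergence, applied to $|f-c|$ for all rational $c$, gives the second claim.

For (R), we use differentiation of measures on a finite-dimensional normed space \citep[Sections 2.8--2.9]{federer}. For $\mu$-almost every $x$, the closed balls $B(x,h)$ satisfy
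\begin{equation}\label{eq:besi}
\liminf_{h\to0}\frac{\mu(B(x,h))}{h^p}>0,\qquad \lim_{h\to0}\frac1{\mu(B(x,h))}\int_{B(x,h)}|f-f(x)|\,d\mu=0 .
\end{equation}
Fix such an $x$. Then $m_n(x)\ge nK(1)\mu(B(x,h_n))\to\infty$. Given $\eta>0$, choose $\rho>0$ so that $\int_B|f-f(x)|\,d\mu\le\eta\mu(B)$ for all balls $B$ centered at $x$ with radius at most $\rho$, whether open or closed. The nonempty level sets of $z\mapsto H_n(x,z)\one\{\|x-z\|\le\rho\}$ are such balls. Integrating over levels gives
\[
\int|f-f(x)|\,d\mu_{n,x}\le\eta+\frac{2\|f\|_\infty K(\rho/h_n)}{K(1)\mu(B(x,h_n))}.
\]
Monotonicity and integrability imply $K(t)=o(t^{-p})$, so the last term tends to $0$.

In both cases, (\ref{eq:stone}) follows from (i) and dominated convergence. \qed

\subsection{Proof of Lemma \ref{lem:count}}
We first find a countable partition of $E$ into cells $A$, and a number $w>0$, such that
\begin{equation}\label{eq:cover}
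H(x,x')\ge w\ \text{ if $x,x'$ share a cell},\qquad \sum_A\sup_{x\in A}H(x,z)\le\kappa w\ \text{ for all }z .
\end{equation}
For (P), take $\Pi_{l_n}$ and $w=\kappa=1$. For (R), fix a half-open cube $A^0$ of diameter $1$, tile $\real^p$ with translates of $hA^0$, and put $w=K(1)$. For every $y\in A$ we have $\sup_{x\in A}H(x,z)\le K((\|y-z\|/h-1)_+)$. Averaging over $y\in A$ and summing over cells gives (\ref{eq:cover}) with
\[
\kappa=\frac{\int K((\|y\|-1)_+)\,dy}{K(1)\operatorname{vol}(A^0)}<\infty .
\]
For each cell $A$ containing a sample of $S$, let $i$ be the $\preceq$-least such sample. Multiplying the hypothesis by $B_i$ gives
\[
w\,\#\{j\in S:X_j\in A\}\le\sum_{j\in S,\ j\succeq i}H_{ij}\le\sum_jf_j\sup_{x\in A}H(x,X_j).
\]
Sum over the cells and use (\ref{eq:cover}). \qed

\subsection{Proof of Lemma \ref{lem:compare}}
Call a pair of samples \emph{discordant} if one has $G=1$, the other has $G=0$, and the first has the larger score. Let $d_i$ be the sum of $p_{ij}$ over the $j$ discordant with $i$, and put
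\[
\rho_i=\Big|\sum_jp_{ij}\{G_j-a(X_j)\}\Big|+p_{ii}+d_i .
\]

\noindent\emph{Step 1: $\bE\rho_N\to0$.} Given the features, the first term of $\rho_N$ has second moment at most $\sum_jp_{Nj}^2\le1/B_N$. The second term is $1/B_N$. Both tend to $0$ in mean by (\ref{eq:stone}).

For the third term, fix $\eta>0$ and let $O_i=\one\{0<|V_i-t(X_i)|\le\eta\}$. If $G_i=1$, $G_j=0$ and $V_j<V_i$, then
\[
t(X_j)\le V_j<V_i\le t(X_i).
\]
Suppose also that $|t(X_i)-t(X_j)|\le\eta$. If both half-lines are closed, then $O_j=1$. If both are open, then $O_i=1$. Writing $\sigma(x)$ for the indicator that $S_x$ is closed, we obtain
\[
d_N\le\sum_jp_{Nj}\one\{\sigma(X_j)\ne\sigma(X_N)\text{ or }|t(X_j)-t(X_N)|>\eta\}+O_N+\sum_jp_{Nj}O_j .
\]
The first sum tends to $0$ in mean, by (\ref{eq:stone}) applied to $\sigma$ and $\arctan t$ and by tightness of $t(X_N)$. The mean of the last sum tends to $\bE O_1$, by (\ref{eq:stone}) applied to $x\mapsto\bE[O_1\mid X_1=x]$. Thus $\limsup\bE d_N\le2\bE O_1$, which tends to $0$ as $\eta\downarrow0$.

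\medskip\noindent\emph{Step 2: counting disagreements.} For every $i$,
\begin{equation}\label{eq:split}
T_i=\sum_jp_{ij}G_j-\sum_jp_{ij}G_j\one\{V_j\ge V_i\}+\sum_jp_{ij}(1-G_j)\one\{V_j<V_i\}.
\end{equation}
Fix $\eta>0$, and recall that the scores are almost surely distinct. Let $S^+=\{i:G_i>M_i,\ \rho_i\le\eta\}$. For $i\in S^+$, we have $T_i\ge\alpha$, and the last sum in (\ref{eq:split}) is $d_i$. Hence
\[
\sum_{j\in S^+:\,V_j\ge V_i}p_{ij}\le\sum_jp_{ij}G_j-\alpha+d_i\le\sum_jp_{ij}\{(a(X_j)-\alpha)_++\eta\}.
\]
Lemma \ref{lem:count}, with $S^+$ ordered by increasing score, gives $|S^+|\le\kappa\sum_j\{(a(X_j)-\alpha)_++\eta\}$. By exchangeability,
\[
\bP(G_N>M_N)\le\bP(\rho_N>\eta)+\kappa\int(a-\alpha)_+d\mu+\kappa\eta .
\]
Letting $n\to\infty$ and then $\eta\downarrow0$ proves the first inequality.

Now let $S^-=\{i:G_i<M_i,\ \rho_i\le\eta\}$. For $i\in S^-$, we have $T_i<\alpha$, and the middle sum in (\ref{eq:split}) is $d_i$. Hence
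\[
\sum_{j\in S^-:\,V_j\le V_i}p_{ij}\le p_{ii}+\alpha-\sum_jp_{ij}G_j+d_i\le\sum_jp_{ij}\{(\alpha-a(X_j))_++\eta\}.
\]
Apply Lemma \ref{lem:count} with $S^-$ ordered by decreasing score, and conclude in the same way. \qed

\subsection{Proof of Lemma \ref{lem:ties}}
The square of $\#\{i:T_i=T_*\}$ is at most $\#\{(i,j):T_i=T_j\}$. By exchangeability and Jensen's inequality, $\bP(T_N=T_*)^2\le1/N+\bP(T_1=T_2)$. If $X_1=X_2$, then $T_1\ne T_2$ almost surely, because the two rows of weights coincide, $H_{12}=1$ and $V_1\ne V_2$. It remains to show that $\bP(T_1=T_2,\ X_1\ne X_2)\to0$.

Let $A$ be the cube containing $X_1$ in the tiling used for Lemma \ref{lem:count}, and let $I=\{3\le j\le N:X_j\in A\}$. A bounded set meets $O(h^{-p})=o(n)$ cubes. Therefore $n\mu(A)\to\infty$ and $|I|\to\infty$ in probability. Let $u$ be the distribution function of $V$ given $X\in A$, evaluated at $V_1$. This function is continuous because $P$ has no ties, so $u$ is uniform on $(0,1)$. Hence $|I|u(1-u)\to\infty$ in probability.

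Put $\epsilon=\sup_{z\in A}H(X_2,z)$ and $B'=1+\sum_{j\ge3,\,j\notin I}H_{2j}$. For fixed $X_1\ne X_2$ we have $\epsilon=o(h^p)$, and the ball $B(X_2,h)$ eventually misses $A$. By (\ref{eq:besi}), for almost every such pair there is $c>0$ such that $B'\ge cnh^p$ with probability tending to one. So, on $\{X_1\ne X_2\}$ and outside an event of vanishing probability,
\begin{equation}\label{eq:gap}
2\epsilon/B'<K(1)/N .
\end{equation}

Condition on $I$ and on all samples outside $I$, and suppose that (\ref{eq:gap}) holds. The samples in $I$ can be generated as follows. For each $j\in I$, draw a low candidate from $P(\cdot\mid X\in A,V<V_1)$ and a high candidate from $P(\cdot\mid X\in A,V>V_1)$. Then select the low candidate with probability $u$, independently for each $j$. Condition on the candidates too, and let $I'\subseteq I$ be the set on which the low one is selected.

Adding an index to $I'$ increases the unnormalized weight below $V_1$ in row $1$ by at least $K(1)$. It also decreases the weight above $V_1$ by at least $K(1)$. So $T_1$ increases by at least $K(1)/N$. In row $2$, one sample of weight at most $\epsilon$ is replaced by another, so $T_2$ changes by at most $2\epsilon/B'$. By (\ref{eq:gap}), $T_1-T_2$ is strictly increasing in $I'$, and the sets $I'$ with $T_1=T_2$ form an antichain.

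An antichain $\mathcal A$ of subsets of $I$ satisfies $\sum_{S\in\mathcal A}\binom{|I|}{|S|}^{-1}\le1$ \citep{lubell}. The conditional probability that $T_1=T_2$ is therefore at most $\max_k\bP\{\operatorname{Bin}(|I|,u)=k\}$. This tends to $0$ as $|I|u(1-u)\to\infty$, and dominated convergence completes the proof. \qed

\end{document}
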